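# An elementary proof of the edge bound for minimally globally rigid graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garamvölgyi and Jordán proved that a minimally globally rigid graph in $\mathbb R^d$ with $n\ge d+2$ vertices has at most $(d+1)n-\binom{d+2}{2}$ edges, with equality only for $K_{d+2}$. We give a short proof of both assertions, starting from the definition of global rigidity. Apart from linear algebra, the only result used without proof is the textbook Jacobian criterion for algebraic dependence.

## 1. Introduction

Fix $d\ge1$, and let $G=(V,E)$ be a finite simple graph with $n$ vertices. A *configuration* is a real $n\times d$ matrix $p$, whose rows $p_v$ are the positions of the vertices. It is *generic* if its entries are algebraically independent over $\mathbb Q$. Write
$$\ell_{uv}(p)=\|p_u-p_v\|^2,\qquad \ell(p)=(\ell_e(p))_{e\in E}.$$

The graph $G$ is *globally rigid* in $\mathbb R^d$ if, whenever $p$ is generic and $\ell(q)=\ell(p)$, we have $\ell_{uv}(q)=\ell_{uv}(p)$ for all $u,v\in V$. It is *minimally globally rigid* if, in addition, $G-e$ is not globally rigid for any edge $e$.

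Call an edge $e$ *essential* if there are a generic configuration $p$ and a configuration $q$ such that $\ell(p)$ and $\ell(q)$ differ in coordinate $e$ and nowhere else.

Every edge $e$ of a minimally globally rigid graph is essential. Indeed, since $G-e$ is not globally rigid, some generic $p$ and some non-congruent $q$ have the same lengths on $E-e$. Since $G$ is globally rigid, their lengths on $e$ differ.

**Theorem 1.** *Let $G$ have $n\ge d+2$ vertices. If $G$ is minimally globally rigid in $\mathbb R^d$, or more generally if all its edges are essential, then*
$$|E|\le (d+1)n-\binom{d+2}{2},$$
*with equality if and only if $G=K_{d+2}$.*

In particular, $G$ has a vertex of degree at most $2d+1$. An essential edge stays essential in every subgraph containing it, so the theorem also applies to every subgraph of $G$ with at least $d+2$ vertices.

### Earlier proofs

The inequality was conjectured by Jordán [8, Conjecture 63.2.22]. Garamvölgyi and Jordán [6, Theorems 3.3 and 3.7] proved it and determined the equality case. Their proof rests on three substantial theorems about graphs with $n\ge d+2$ vertices.

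- **(A)** A graph is globally rigid if and only if a generic configuration has a stress matrix of rank $n-d-1$ (Connelly [1]; Gortler, Healy and Thurston [7]).
- **(B)** For a globally rigid graph, some generic configuration has a positive semidefinite stress matrix of that rank (Connelly, Gortler and Theran [2]).
- **(C)** The rigidity matroid of a globally rigid graph is connected (Garamvölgyi, Gortler and Jordán [4]).

Their inequality uses (A) and a lemma on determinants. Their equality case uses all three theorems and an eigenvalue continuity argument.

Garamvölgyi [3] gave a second proof, which also yields the more general form of Theorem 1. It goes through his theory of stress-linked vertex pairs, and it again appeals to (C). Building on that theory, Garamvölgyi, Jackson and Jordán [5] showed that minimally globally rigid graphs are independent in the $(d+1)$-dimensional rigidity matroid. This implies the inequality, but does not by itself settle the equality case.

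### What is new

The statements in this paper are known; the contribution is the proof. It uses none of (A), (B) and (C), and no result on stress-linked pairs. It does not even use the fact that global rigidity is a generic property.

Everything follows from one identity, $L_\omega x_e=\omega_e y_e$ (Lemma 4). The vectors $x_e$ give the inequality by a dimension count. In the equality case, the vectors $y_e$ force $G$ to contain $n-d-1$ edge-disjoint copies of $K_{d+2}$, and $G$ has too few edges for this unless $n=d+2$. The same identity gives the independence theorem of [5] in a few lines (Section 4).

Several ideas are borrowed. Using the common kernel of all stress matrices goes back to [7], and was applied to this problem in [3]. Lemma 4 can be viewed as an explicit real form of the implication "stress-linked pairs are globally linked" [3, Theorem 4.2]; we prove it directly. The observation that a stress matrix of rank one is supported on a clique is from [6].

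## 2. Two standard facts about stresses

Both lemmas in this section are well known. We include proofs to keep the paper self-contained.

For $\omega\in\mathbb R^E$, let $L_\omega$ be the Laplacian of $G$ with edge weights $\omega$. This is the symmetric $n\times n$ matrix with zero row sums whose off-diagonal $(u,v)$ entry is $-\omega_{uv}$ if $uv\in E$, and $0$ otherwise. The map $\omega\mapsto L_\omega$ is linear and injective. For every configuration $p$,
$$\sum_{e\in E}\omega_e\,\ell_e(p)=\operatorname{tr}(p^{T}L_\omega\, p).\tag{1}$$

We call $\omega$ a *stress* of $(G,p)$ if $L_\omega p=0$, and we write $S(p)$ for the space of stresses. The gradient of (1) with respect to $p$ is $2L_\omega p$. So the stresses are exactly the linear dependencies among the gradients $\nabla\ell_e(p)$.

Let $\mathbf 1\in\mathbb R^n$ be the all-ones vector. If $p$ is generic and $n\ge d+1$, then any $d+1$ of the points $p_v$ are affinely independent. In particular, $\mathbf 1$ and the $d$ columns of $p$ are linearly independent.

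**Lemma 2 (Maxwell's count).** *If $p$ is generic and $n\ge d+1$, then*
$$|E|\le dn-\binom{d+1}{2}+\dim S(p).$$

*Proof.* The linear map $\omega\mapsto L_\omega p$ on $\mathbb R^E$ has kernel $S(p)$. Each $n\times d$ matrix $f$ in its image satisfies $\mathbf 1^Tf=0$ and has $p^Tf$ symmetric. These are $d+\binom d2=\binom{d+1}2$ linear conditions on $f$. They are independent because $\mathbf 1$ and the columns of $p$ are independent. ∎

The *Jacobian criterion* says that polynomials in $\mathbb Q[X_1,\dots,X_N]$ are algebraically dependent over $\mathbb Q$ if and only if their gradients are linearly dependent over $\mathbb Q(X_1,\dots,X_N)$; see [9, Chapter VIII, §5]. The latter condition is the same as linear dependence of the gradients at a generic point.

**Lemma 3 (Connelly [1]).** *If $p$ is generic and $\ell(q)=\ell(p)$, then $S(p)\subseteq S(q)$.*

*Proof.* The space $S(p)$ is spanned by its nonzero elements of minimal support. Let $\omega$ be one of them, with support $C$. By minimality, every element of $S(p)$ supported within $C$ is a multiple of $\omega$.

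By the Jacobian criterion, there is a nonzero rational polynomial $F$ on $\mathbb R^E$, involving only the coordinates in $C$, such that $F\circ\ell$ is identically zero. Choose such an $F$ of least degree. By the chain rule, the vector
$$\psi=(\nabla F)(\ell(p))=(\nabla F)(\ell(q))$$
lies in both $S(p)$ and $S(q)$. It is supported within $C$.

Since $F$ is not constant, it has a nonzero partial derivative $F'$. By the choice of $F$, the rational polynomial $F'\circ\ell$ is nonzero, so it does not vanish at the generic point $p$. Hence $\psi\ne0$. Therefore $\omega$ is a multiple of $\psi$, and $\omega\in S(q)$. ∎

## 3. The proof

**Lemma 4.** *Let $e$ be an essential edge and let $p$ be any generic configuration. There are vectors $x_e,y_e\in\mathbb R^n$, with $y_e\neq0$, such that*
$$L_\omega\, x_e=\omega_e\, y_e\qquad\text{for all }\omega\in S(p).\tag{2}$$

*Proof.* First let $p$ and $q$ be as in the definition of an essential edge. If every stress in $S(p)$ vanishes on $e$, take $x_e=0$ and any $y_e\ne0$. Otherwise fix $\psi\in S(p)$ with $\psi_e=1$. Subtracting (1) for $p$ from (1) for $q$ gives
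$$\operatorname{tr}(q^TL_\psi\, q)=\ell_e(q)-\ell_e(p)\neq0 .$$
So $q$ has a column $x_e$ with $y_e:=L_\psi x_e\ne0$. For any $\omega\in S(p)$, the stress $\omega-\omega_e\psi$ vanishes on $e$. Lemma 3, applied to $G-e$, gives $(L_\omega-\omega_eL_\psi)\,q=0$, and (2) follows.

Now let $p'$ be any other generic configuration. By Gaussian elimination, $S(p)$ has a basis with entries in the field $\mathbb Q(p)$. Condition (2), imposed on this basis, is a homogeneous linear system over $\mathbb Q(p)$ in the unknowns $x_e,y_e$. It has a real solution with $y_e\neq0$, so it has such a solution over $\mathbb Q(p)$. The field isomorphism $\mathbb Q(p)\to\mathbb Q(p')$ that sends $p$ to $p'$ carries the basis to a basis of $S(p')$, and the solution to a solution for $p'$. ∎

**Proof of Theorem 1.** Fix a generic $p$, and take $x_e,y_e$ from Lemma 4 for every edge $e$. Choose a basis $\omega^1,\dots,\omega^s$ of $S(p)$ in reduced echelon form. Thus there are edges $e_1,\dots,e_s$ with $\omega^i_{e_j}=\delta_{ij}$. Write $L_i=L_{\omega^i}$.

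*The inequality.* Consider the following $d+1+s$ vectors in $\mathbb R^n$:
$$\mathbf 1,\quad\text{the $d$ columns of }p,\quad x_{e_1},\dots,x_{e_s}.\tag{3}$$
By (2), the matrix $L_i$ sends $x_{e_i}$ to $y_{e_i}\ne0$ and sends every other vector of the list to zero. So no linear dependence among these vectors can involve $x_{e_i}$. The first $d+1$ vectors are independent, and hence the whole list is independent. Thus $s\le n-d-1$, and Lemma 2 gives
$$|E|\le dn-\binom{d+1}2+s\le(d+1)n-\binom{d+2}2 .$$

*The equality case.* The graph $K_{d+2}$ attains the bound. Conversely, suppose that equality holds. Then $s=n-d-1\ge1$, so (3) is a basis of $\mathbb R^n$. Each $L_i$ annihilates all but one of its vectors and so has rank one. Being symmetric, it has the form $L_i=\pm w_iw_i^T$ with $w_i\neq0$. We draw two conclusions.

1. *The support of each $\omega^i$ has at least $\binom{d+2}2$ edges.* Since $L_i\mathbf 1=0$ and $L_ip=0$, the vector $w_i$ is an affine dependence among the points $p_v$. It is therefore nonzero on at least $d+2$ vertices. For any two of them, $u$ and $v$, the $(u,v)$ entry of $L_i$ is nonzero, so $uv$ is an edge in the support of $\omega^i$.

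2. *These supports are pairwise disjoint.* If $\omega^i_e\ne0$, then (2) shows that $y_e$ lies in the image of $L_i$. Hence $L_i$ is a multiple of $y_ey_e^T$. The matrices $L_1,\dots,L_s$ are linearly independent, so for a given edge $e$ this happens for at most one $i$.

Counting edges, and substituting $n=s+d+1$, we obtain
$$s\binom{d+2}2\le|E|=\binom{d+2}2+(s-1)(d+1).$$
Since $\binom{d+2}2>d+1$, this forces $s=1$. Then $n=d+2$ and $|E|=\binom{d+2}2$, so $G=K_{d+2}$. ∎

## 4. A by-product: independence one dimension higher

This section is not needed for Theorem 1. The rigidity matroid $\mathcal R_{d+1}(G)$ is the linear matroid of the gradients $\nabla\ell_e$ at any generic configuration in $\mathbb R^{d+1}$. An edge is a *bridge* of this matroid if every stress of that configuration vanishes on it.

**Theorem 5 (Garamvölgyi, Jackson and Jordán [5, Theorems 1.4 and 1.6]).** *An edge that is essential in dimension $d$ is a bridge of $\mathcal R_{d+1}(G)$. In particular, every minimally globally rigid graph in $\mathbb R^d$ is $\mathcal R_{d+1}$-independent.*

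*Proof.* Let $e$ be essential, and take $p,x_e,y_e$ as in Lemma 4. Choose $z\in\mathbb R^n$ such that the $n\times(d+1)$ matrix $(p\;\,z)$ is generic and $z^Ty_e\ne0$; almost every $z$ will do. A stress $\omega$ of this configuration lies in $S(p)$ and satisfies $L_\omega z=0$. By the symmetry of $L_\omega$ and (2),
$$0=z^TL_\omega\, x_e=\omega_e\,z^Ty_e .$$
Hence $\omega_e=0$. ∎

In contrapositive form, the first assertion says that a vertex pair that is linked in $\mathbb R^{d+1}$ is globally linked in $\mathbb R^d$. This was Conjecture 4.1 of [6], first proved in [5].
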